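\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{rtheorem}{Theorem}
\newtheorem*{rcorollary}{Corollary}
\newcommand{\bits}{\{0,1\}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GF}{\mathbf{GF}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}

\title{Pick Your Outputs: Higher Wire Lower Bounds for\\ Depth-3 Circuits with Arbitrary Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of wires needed to compute an explicit operator on
$\Theta(n)$ bits when a gate may compute any Boolean function of any number
of arguments. In depth 2, bounds of $\Omega(n^{3/2})$ are known. In depth 3,
the record has been Cherukhin's $\Omega(n\lg n)$ since 2008, and Drucker
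showed that the criterion behind this bound cannot give more. Our main result
passes this barrier: depth-3 circuits for cyclic convolution, for integer
multiplication, and for the product of two $\sqrt n\times\sqrt n$ matrices
need $\Omega(n(\lg n/\lg\lg n)^2)$ wires.

The proof starts from an encoding argument of Brody and Larsen, which treats a
circuit as a non-adaptive data structure. We extend the encoding by one layer
and use cell sampling to select the outputs to be decoded, so that the
selection depends on the circuit.

Finally, we show that the new bound is tight for the class of operators to
which our proof applies. Some operator in this class has depth-3 circuits with
$O(n(\lg n/\lg\lg n)^2)$ wires.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A circuit with arbitrary gates pays nothing for computation and is charged
only for moving bits. A lower bound on its number of wires therefore holds for
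every choice of gates at once. The model has been studied since the work of
Valiant~\cite{Val77}. Almost all operators on $n$ bits need nearly $n^2$
wires~\cite{JS10}, but the bounds known for explicit operators are barely
superlinear as soon as the depth exceeds two.

This paper is about depth three, the first depth at which no bound of the form
$n^{1+\Omega(1)}$ is known. It has been open whether any explicit operator
needs $\omega(n\lg n)$ wires at this depth. We show that the standard
multiplication operators do.

\subsection{Circuits with Arbitrary Gates}
\label{sec:model}
A circuit is a directed acyclic graph whose edges are called \emph{wires}. Its
sources are the input bits. Every other node is a \emph{gate}, and computes
some Boolean function of the values on its incoming wires. Fan-in and fan-out
are unbounded, and we may assume that there are no parallel wires. A circuit
computes an operator with $n$ output bits if $n$ designated nodes carry these
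bits on every input. The \emph{size} $s(C)$ of a circuit $C$ is its number of
wires, and the \emph{depth} is the largest number of wires on a path.
Logarithms are in base 2.

A depth-3 circuit is \emph{layered} if its nodes are split into inputs,
first-layer gates, second-layer gates and outputs, and each wire goes from one
of these groups to the next. Any depth-3 circuit $C$ can be made layered with
at most $3s(C)+3n$ wires: place each gate according to the longest path that
ends in it, subdivide the wires that skip layers by identity gates, and copy
the outputs forward to the last layer.

\subsection{Previous Wire Lower Bound Techniques}
\label{sec:previous}
We review the two main techniques for explicit operators, and then some
recent work on related questions.

\paragraph{Connectivity.}
The older technique shows that the graph of the circuit must be something like
a superconcentrator, and then counts the edges of such graphs. In depth $d$
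this gives $\Omega(n\lambda_d(n))$ wires~\cite{DDPW83,Pud94}, where
$\lambda_2(n)=\Theta(\lg n)$, $\lambda_3(n)=\Theta(\lg\lg n)$,
$\lambda_4(n)=\Theta(\lg^* n)$, and so on through the inverse Ackermann
hierarchy. Raz and Shpilka~\cite{RS03} obtained the same bounds for the
product of two $\sqrt n\times\sqrt n$ matrices. In depth 2 one can say more:
the optimal size is $\Theta(n\lg^2n/\lg\lg n)$ for
superconcentrators~\cite{RT00} and $\Theta(n(\lg n/\lg\lg n)^2)$ for encoding
good error correcting codes~\cite{GHKPV13}. In depth 3, however, both drop to
$\Theta(n\lg\lg n)$~\cite{AP94,GHKPV13}.

\paragraph{Entropy.}
Cherukhin~\cite{Che08a,Che08b} measured how much a block of outputs reveals
about one argument of an operator while the other argument runs through a
block of unit vectors. For cyclic convolution he proved $\Omega(n^{3/2})$ in
depth 2, $\Omega(n\lg n)$ in depth 3, and $\Omega(n\lambda_{d-1}(n))$ in
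depth $d>3$. Jukna~\cite{Juk10} proved the depth-2 bound for matrix
multiplication. He also formulated Cherukhin's method as a general criterion,
\emph{strong multiscale entropy}~\cite{Juk12}. At each of many scales, the
criterion asks for a partition of the inputs and a partition of the outputs
such that every pair of blocks has large entropy. Drucker~\cite{Dru12}
constructed an operator that meets the criterion and has depth-3 circuits of
size $O(n\lg n)$. Thus no sharper analysis of the criterion can improve the
depth-3 bound.

\paragraph{Recent Work.}
Ko~\cite{Ko25} proved that some non-explicit linear operator needs
$\Omega(n\lg^{1/d}n)$ wires in depth $d$, and lists Cherukhin's bounds as
still the best for explicit operators. For circuits whose gates are all
\emph{linear}, polynomially superlinear bounds in every constant depth have
recently been derived from an announced theorem on the asymptotic spectrum of
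tensors; see Tomar~\cite{Tom26} and the references there. Those bounds do not
cover arbitrary gates.

\subsection{Rich Operators}
\label{sec:rich}
Brody and Larsen~\cite{BL15} proved polynomial lower bounds for non-adaptive
dynamic data structures with a short encoding argument. The cells read by a
set of queries are known in advance. The encoder can therefore write them down
\emph{once}, and afterwards pay for each update only the few cells that the
update probes. The decoder obtains the answer to every query after every
update. Brody and Larsen noted that the wiring of a circuit is non-adaptive in
the same sense, and used this to reprove Jukna's depth-2 bound. The following
definitions take their point of view.

We consider operators $F(x,y)$ with two groups of input bits, the \emph{data}
$x$ and the \emph{control} $y$. The $n=\rho m$ outputs are arranged in $\rho$
\emph{rows} of length $m$, and are indexed by $[\rho]\times\Z_m$. We also fix
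$m$ settings $y^s$ of the control, one for each $s\in\Z_m$, whose supports are
pairwise disjoint. (The support of a bit string is the set of positions that
hold a 1.) One may think of $x$ as the preprocessed input, of switching the
control from $0$ to $y^s$ as an update, and of an output as a query.

For $Y\subseteq\Z_m$ and a set $J$ of outputs, the \emph{table} of $x$ is
\[
  T_{Y,J}(x)=\big(F(x,y^s)_z\big)_{s\in Y,\;z\in J}.
\]
Following Jukna~\cite{Juk10}, we let $\Ent(Y,J)$ be the logarithm of the
number of distinct tables as $x$ varies. We use three classes of operators.

\begin{itemize}
\item \textbf{Rich Operators.} $F$ is rich if the following holds for every
  integer $a$ with $1\le a\le m^{1/3}$, every $S\subseteq\Z_m$ with
  $|S|\ge m/2$, and every $t\in[\rho]$. If $J$ consists of exactly
  $\lfloor m/a\rfloor$ outputs from each of $t$ rows, then there is a set
  $Y\subseteq S$ with
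  \[
    |Y|\le a \qquad\text{and}\qquad \Ent(Y,J)\ge tm/5 .
  \]

\item \textbf{Shifting Operators.} $F$ is shifting if the data is a
  $\rho\times m$ array of bits and $y^s$ rotates all its rows by $s$
  positions, that is, $F(x,y^s)_{(r,i)}=x_{r,i-s}$. Nothing is required for
  other values of the control.

\item \textbf{Rectangle Independent Operators.} Here there is a single row, so
  $m=n$, and $y^s$ is the $s$th unit vector in $\bits^n$. $F$ is rectangle
  independent if $\Ent(Y,J)=|Y||J|$ whenever $|Y||J|\le n$.
\end{itemize}

Rectangle independent operators are rich, since any $a$ elements of $S$ give
entropy $a\lfloor m/a\rfloor\ge m/2$. Shifting operators are rich as well
(Lemma~\ref{lem:shift}).

Richness differs from strong multiscale entropy mainly in the quantifier on
$J$. There the output blocks come with the operator, and a circuit can be
designed around them. Here we may inspect the circuit first, and then pick the
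outputs that it serves worst.

\subsection{Our Results}
\label{sec:our}
Our main theorem is a trade-off between the total size of a circuit and the
number of wires in its last layer.

\begin{theorem}
\label{thm:main}
Let $F$ be a rich operator with $n$ outputs in rows of length $m$. Let
$L\ge256$ be an integer and put $k=\lfloor \lg m/(12\lg L)\rfloor$. If a
layered depth-3 circuit for $F$ has at most $Ln$ wires, then at least
$nk(k+1)/8$ of them enter the outputs. Consequently, every depth-3 circuit for
$F$ has size $\Omega(n(\lg m/\lg\lg m)^2)$.
\end{theorem}

We apply it to the following three problems.

\paragraph{Cyclic Convolution.}
Given $x,y\in\bits^{\Z_n}$, output $\sum_{s}x_{i-s}y_s \bmod 2$ for every
$i\in\Z_n$.

\paragraph{Integer Multiplication.}
Given two $n$-bit integers, output the $2n$ bits of their product.

\paragraph{Matrix Multiplication.}
Given two $\sqrt n\times\sqrt n$ matrices over $\GF(2)$, output the $n$
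entries of their product.

\begin{corollary}
\label{cor:mult}
Every depth-3 circuit with arbitrary gates for (i) cyclic convolution, (ii)
integer multiplication or (iii) matrix multiplication has size
$\Omega(n(\lg n/\lg\lg n)^2)$.
\end{corollary}

This raises the highest explicit depth-3 bound by a factor of
$\lg n/(\lg\lg n)^2$. For matrix multiplication, the best earlier depth-3
bound that we know of in this model is the $\Omega(n\lg\lg n)$ of~\cite{RS03}.
Theorem~\ref{thm:main} and Corollary~\ref{cor:mult} are proved in
Section~\ref{sec:lower}.

In Section~\ref{sec:upper} we show that the size bound of
Theorem~\ref{thm:main} is optimal, including the $\lg\lg n$ factors.

\begin{theorem}
\label{thm:upper}
For all sufficiently large $n$, there is a rectangle independent operator with
$8n$ data bits, $n$ control bits and $n$ outputs that has a depth-3 circuit of
size $O(n(\lg n/\lg\lg n)^2)$.
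\end{theorem}

The least depth-3 size of a rectangle independent operator is therefore
$\Theta(n(\lg n/\lg\lg n)^2)$. The operator in Theorem~\ref{thm:upper} comes
from a probabilistic construction. The theorem does not say that
Corollary~\ref{cor:mult} is tight.

\paragraph{Techniques.}
Besides the encoding of~\cite{BL15}, the lower bound uses two known ideas. The
first is to sort the second-layer gates by fan-in and to charge each range of
fan-ins separately, as in Cherukhin's proof~\cite{Che08a}. The second is
\emph{cell sampling}~\cite{Sie04,PTW10}: if queries make few probes, then a
small random set of cells answers many queries. Summing a nearly logarithmic
bound over nearly logarithmically many scales is also the pattern of Larsen's
dynamic lower bound~\cite{Lar12} and of the depth-2 bounds
in~\cite{RT00,GHKPV13}. Our contribution is to make this pattern work in
depth 3. The encoding removes the first layer from the problem and leaves a
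weighted bipartite graph, to which sampling applies. The circuit for
Theorem~\ref{thm:upper} is modeled on the depth-2 encoder of G\'al et
al.~\cite{GHKPV13}, with its wires reversed and with coefficients that depend
on the control. All proofs below are self-contained.

\section{Lower Bounds}
\label{sec:lower}
Throughout this section, $C$ is a layered depth-3 circuit for an operator $F$
as in Section~\ref{sec:rich}. We write $d_g$ for the fan-in of a second-layer
gate $g$, and $\Gamma(J)$ for the set of second-layer gates with a wire into a
set $J$ of outputs. A first-layer gate is \emph{touched by $s$} if it has a
wire from a control input in the support of $y^s$. Let $c_s$ be the number of
gates touched by $s$. Since the supports are disjoint,
\begin{equation}
\label{eq:touch}
  \sum_{s\in\Z_m}c_s\le s(C).
\end{equation}

\begin{rtheorem}[Restatement of Theorem~\ref{thm:main}]
Let $F$ be a rich operator with $n$ outputs in rows of length $m$. Let
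$L\ge256$ be an integer and put $k=\lfloor \lg m/(12\lg L)\rfloor$. If a
layered depth-3 circuit for $F$ has at most $Ln$ wires, then at least
$nk(k+1)/8$ of them enter the outputs. Consequently, every depth-3 circuit for
$F$ has size $\Omega(n(\lg m/\lg\lg m)^2)$.
\end{rtheorem}

The difficulty in depth 3 is that an update may touch few first-layer gates
and still change every second-layer gate. We give the encoder two ways to deal
with a second-layer gate: record what the gate reads, once, or record what it
computes, once per update.

\begin{lemma}
\label{lem:encode}
For every set $J$ of outputs and every $Y\subseteq\Z_m$ with $|Y|\le a$,
\[
  \Ent(Y,J)\;\le\;\sum_{s\in Y}c_s\;+\sum_{g\in\Gamma(J)}\min\{d_g,a\}.
\]
\end{lemma}

\begin{proof}
The encoder and the decoder both know $C$, $J$, $Y$ and $a$. Only the encoder
knows $x$, and the decoder has to produce $T_{Y,J}(x)$.

\paragraph{Encoding Procedure.}
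The message has three parts, each written in a fixed order.
\begin{enumerate}
\item For each $g\in\Gamma(J)$ with $d_g\le a$, the values on the wires
  entering $g$ when the input is $(x,0)$.
\item For each $s\in Y$, the values of the gates touched by $s$ when the input
  is $(x,y^s)$.
\item For each $g\in\Gamma(J)$ with $d_g>a$ and each $s\in Y$, the value of
  $g$ when the input is $(x,y^s)$.
\end{enumerate}
The wiring does not depend on $x$, so no names of gates have to be sent.

\paragraph{Decoding Procedure.}
Fix $s\in Y$. The decoder first finds the value of every $g\in\Gamma(J)$ on
input $(x,y^s)$. If $d_g>a$, this value is in part 3. If $d_g\le a$, consider
any first-layer gate $f$ that feeds $g$. If $f$ is touched by $s$, its value
is in part 2. If not, $f$ has the same value on $(x,y^s)$ as on $(x,0)$, and
that value is in part 1. So the decoder knows all arguments of $g$ and can
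evaluate it. The values of the gates in $\Gamma(J)$ then determine the outputs
in $J$. Repeating this for each $s\in Y$ gives the whole table.

\paragraph{Analysis.}
Part 2 has $\sum_{s\in Y}c_s$ bits, and a gate $g\in\Gamma(J)$ contributes at
most $\min\{d_g,a\}$ bits to parts 1 and 3. All messages have the same length,
and there are at least as many distinct messages as distinct tables.
\end{proof}

We will use Lemma~\ref{lem:encode} with $|J|\le n/a$. Gates of fan-in far
above $a$ cost little in total, because there are few of them. Gates of fan-in
far below $a$ also cost little, because $J$ has few incoming wires. The gates
of fan-in close to $a$ remain. For $j\ge1$, let
\[
  G_j=\{\,g \text{ in the second layer} : L^{4j-2}<d_g\le L^{4j+2}\,\}.
\]
These sets are pairwise disjoint. The next lemma shows that $G_j$ can be made
cheap at scale $a=L^{4j}$, unless an average output reads more than $j/4$ of
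its gates.

\begin{lemma}
\label{lem:sample}
Let $s(C)\le Ln$ with $L\ge256$ an integer. Let $j\ge1$ and $a=L^{4j}$, and
assume $a^3\le m$. If at most $jn/4$ wires leave $G_j$, then there is a set
$J$, consisting of exactly $\lfloor m/a\rfloor$ outputs from each of
$t\ge\rho/6$ rows, such that
\[
  \sum_{g\in\Gamma(J)}\min\{d_g,a\}\le 7n/L .
\]
\end{lemma}

\begin{proof}
Call an output \emph{good} if it has at most $j$ wires from $G_j$ and at most
$4L$ incoming wires altogether. Each condition fails for at most $n/4$
outputs, so at least $n/2$ outputs are good. Call a row \emph{good} if it
contains at least $m/4$ good outputs. If $R$ rows are good, then
$Rm+(\rho-R)m/4\ge\rho m/2$, and hence $R\ge\rho/3$.

Call a second-layer gate \emph{large} if its fan-in or its fan-out exceeds
$aL^2$. A wire is incident to at most one second-layer gate, so there are at
most $Ln/(aL^2)=n/(aL)$ large gates. Let $M$ be the set of gates in $G_j$ that
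are not large.

\paragraph{Sampling.}
Sample each gate of $M$ independently with probability $L^{-2}$. A good output
\emph{survives} if all its neighbors in $M$ are sampled. This happens with
probability at least $L^{-2j}=1/\sqrt a$.

Fix a good row, let $Z$ be its number of survivors, and put $\mu=\E[Z]$. Then
$\mu\ge m/(4\sqrt a)$. Two good outputs survive independently unless they have
a common neighbor in $M$. A good output has at most $j$ neighbors in $M$, each
of fan-out at most $aL^2$. Since $j\le\sqrt a$ and $L^2\le\sqrt a$, its
survival indicator is correlated with at most $1+jaL^2\le2a^2$ indicators,
itself included. The covariance of two indicators is at most the expectation
of the first. Therefore $\Var[Z]\le2a^2\mu$, and Chebyshev's inequality gives
\[
  \Pr[Z<\mu/2]\;\le\;\frac{8a^2}{\mu}\;\le\;\frac{32a^{5/2}}{m}
  \;\le\;\frac{32}{\sqrt a}\;\le\;\frac18 .
\]
Also $\mu/2\ge m/(8\sqrt a)\ge m/a$. By Markov's inequality, with probability
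at least $3/4$, at least half of the good rows have $m/a$ or more survivors.

The total fan-in of the sampled gates has expectation at most
$L^{-2}\cdot Ln=n/L$. It is thus at most $2n/L$ with probability at least
$1/2$. Fix a sample for which both events occur. There are $t\ge\rho/6$ rows
with at least $m/a$ survivors, and we form $J$ by taking $\lfloor m/a\rfloor$
survivors from each. Note that $|J|\le n/a$.

\paragraph{Analysis.}
We split the gates of $\Gamma(J)$ into three kinds.
\begin{itemize}
\item There are at most $n/(aL)$ large gates, and each contributes at most
  $a$. This gives at most $n/L$.
\item Every gate of $\Gamma(J)\cap M$ was sampled, since $J$ consists of
  survivors. These gates contribute at most their total fan-in, which is at
  most $2n/L$.
\item Any other gate is neither large nor in $G_j$, so its fan-in is at most
  $a/L^2$. The outputs in $J$ are good, so $|\Gamma(J)|\le4L|J|\le4Ln/a$. This
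  gives at most $4n/L$.
\end{itemize}
The three contributions add up to at most $7n/L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $1\le j\le k$ and $a=L^{4j}$. By the choice of $k$ we have $a^3\le m$. We
show that more than $jn/4$ wires leave $G_j$.

Suppose not, and let $J$ and $t$ be given by Lemma~\ref{lem:sample}. Let
$S=\{s: c_s\le2Ln/m\}$. By~\eqref{eq:touch} we have $|S|\ge m/2$. Since $F$ is
rich, some $Y\subseteq S$ with $|Y|\le a$ satisfies
\[
  \Ent(Y,J)\ge tm/5\ge n/30 .
\]
On the other hand, $\sum_{s\in Y}c_s\le 2aLn/m\le2Ln/a^2\le n/L$. So
Lemma~\ref{lem:encode} gives
\[
  \Ent(Y,J)\le n/L+7n/L\le n/32,
\]
a contradiction. The sets $G_j$ are disjoint and all wires leaving them enter
outputs. The number of wires entering outputs is therefore at least
$\sum_{j=1}^k jn/4=nk(k+1)/8$.

For the last statement, let $m$ be large and take $L=\lceil\lg^2m\rceil$, so
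that $k=\Theta(\lg m/\lg\lg m)$. A layered circuit for $F$ has either more
than $n\lg^2m$ wires or at least $nk^2/8$ wires. In both cases its size is
$\Omega(n(\lg m/\lg\lg m)^2)$. The conversion in Section~\ref{sec:model}
extends this to circuits that are not layered.
\end{proof}

We now turn to the applications. The set $J$ found by sampling has no useful
structure, but random shifts of any set overlap little.

\begin{lemma}
\label{lem:shift}
Every shifting operator is rich.
\end{lemma}

\begin{proof}
Let $a$, $S$, $t$ and $J$ be as in the definition of richness, and put
$b=\lfloor m/a\rfloor$. Say that $s$ \emph{reveals} the position $(r,v)$ if
$(r,v+s)\in J$. If some $s\in Y$ reveals $(r,v)$, then $x_{r,v}$ is an entry
of $T_{Y,J}(x)$. So $\Ent(Y,J)$ is at least the number of positions revealed
by elements of $Y$.

Let $Y$ consist of $a$ independent uniform draws from $S$. Fix one of the $t$
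rows $r$, and let $q_v$ be the probability that a single draw reveals $(r,v)$.
Every $s$ reveals exactly $b$ positions of the row, so $\sum_vq_v=b$. Every
position of the row is revealed by exactly $b$ elements of $\Z_m$, so
$q_v\le2b/m\le2/a$. By concavity, $1-e^{-u}\ge2u/5$ for $0\le u\le2$. Hence
$Y$ reveals $(r,v)$ with probability
\[
  1-(1-q_v)^a\;\ge\;1-e^{-aq_v}\;\ge\;2aq_v/5 .
\]
The expected number of revealed positions in the row is at least
$2ab/5\ge m/5$. Summing over the $t$ rows, some choice of $Y$ reveals at least
$tm/5$ positions.
\end{proof}

\begin{rcorollary}[Restatement of Corollary~\ref{cor:mult}]
Every depth-3 circuit with arbitrary gates for (i) cyclic convolution, (ii)
integer multiplication or (iii) matrix multiplication has size
$\Omega(n(\lg n/\lg\lg n)^2)$.
\end{rcorollary}

\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:shift}, it is enough to obtain in
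each case a shifting operator with $\Theta(n)$ outputs and
$\lg m=\Theta(\lg n)$.

(i) Take $\rho=1$ and $m=n$, and let $y^s$ be the $s$th unit vector. Output
$i$ is then $x_{i-s}$.

(ii) Take $\rho=1$ and $m=\lfloor n/2\rfloor$. Let the first factor be
$\sum_{v=0}^{2m-1}x_{v\bmod m}2^v$, which is $x\in\bits^m$ written twice. The
second factor is the control, and $y^s$ represents $2^s$ for $0\le s<m$. For
$0\le i<m$, bit $m+i$ of the product is bit $m+i-s$ of the first factor, which
is $x_{(i-s)\bmod m}$. We keep only these $m$ outputs. Identifying inputs,
fixing inputs and discarding outputs increase neither size nor depth.

(iii) Take $\rho=m=\sqrt n$. The data is the left matrix. Let $y^s$ be the
permutation matrix with ones in the positions $(v,v+s)$ for $v\in\Z_m$. These
matrices have disjoint supports, and entry $(r,i)$ of the product is
$x_{r,i-s}$.
\end{proof}

\paragraph{Remark.}
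The proof never counts wires that leave the data inputs, so the bound survives
arbitrary free preprocessing of $x$. It uses correctness only on the controls
$y^s$, so it also covers convolution and matrix product over the Boolean
semiring. Finally, let wires carry elements of any finite field, and measure
messages and entropy in field elements. The same proof then gives (i) and (iii)
over that field, with a constant that does not depend on the field.

\section{Small Circuits for Rich Operators}
\label{sec:upper}
The lower bound suggests what an optimal circuit should look like. It should
have about $\lg n/\lg\lg n$ groups of second-layer gates, and each output
should read $\Theta(j)$ gates from the group with the $j$th smallest fan-in.
We show that a circuit of this shape can compute a rich operator.

\begin{rtheorem}[Restatement of Theorem~\ref{thm:upper}]
For all sufficiently large $n$, there is a rectangle independent operator with
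$8n$ data bits, $n$ control bits and $n$ outputs that has a depth-3 circuit of
size $O(n(\lg n/\lg\lg n)^2)$.
\end{rtheorem}

Let $\beta=\lceil(\lg n)^{1/5}\rceil$, and assume $n$ is large enough that
$\beta\ge256$. Let $h$ be the largest integer with $\beta^h\le n$, so
$h=O(\lg n/\lg\lg n)$. The second layer consists of groups $H_0,\dots,H_h$,
listed from smallest to largest, where
\[
  u_j=8(h-j+3) \qquad\text{and}\qquad |H_j|=u_j\beta^{j+2}.
\]
The total number of second-layer gates is
\begin{equation}
\label{eq:gates}
  \sum_{j=0}^h|H_j|=8\beta^{h+2}\sum_{i=0}^h(i+3)\beta^{-i}\le32\beta^2n .
\end{equation}
Call a subset of $H_j$ \emph{dense} if it has at least $|H_j|/(2\beta^2)$
elements. The wiring is given by the next two claims. Both are standard random
graph arguments, and we prove them in Appendix~\ref{sec:graphs}.

\begin{claim}
\label{claim:top}
One can connect each output to $u_j$ gates of $H_j$, for every $j$, so that
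the following holds. For every nonempty set $Q$ of outputs, there is a $j$ for
which the gates of $H_j$ with exactly one neighbor in $Q$ form a dense set.
\end{claim}

\begin{claim}
\label{claim:bottom}
For every $j$, one can connect each of the $8n$ data bits to at most
$32\beta^4$ gates of $H_j$, so that every dense subset of $H_j$ is connected
to at least $4n$ data bits.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We describe a circuit, and let $F$ be the operator that it computes.

\paragraph{Construction.}
The first layer has an identity gate for each data bit. It also has
$\lceil\lg n\rceil$ OR gates over the control bits, which spell out $s$ in
binary when the control is the $s$th unit vector. A second-layer gate $g$
reads all these OR gates. It also reads the copies of the data bits connected
to it in Claim~\ref{claim:bottom}; let $P(g)\subseteq[8n]$ be their indices.
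When the OR gates spell out $s\in\{0,\dots,n-1\}$, the gate $g$ computes
\[
  \sum_{p\in P(g)}\alpha_{s,g,p}\,x_p \bmod 2 ,
\]
and otherwise it computes 0. The coefficients $\alpha_{s,g,p}\in\bits$ are
part of the gate's function and are chosen below. Each output is the XOR of
the gates connected to it in Claim~\ref{claim:top}.

\paragraph{Size.}
There are $O(n\lg n)$ wires into the first layer. By~\eqref{eq:gates}, the OR
gates have $O(\beta^2n\lg n)=O(n\lg^{7/5}n)$ outgoing wires. The identity
gates have at most $8n\cdot32\beta^4(h+1)=O(n\lg^{9/5}n)$ outgoing wires.
Finally, $n\sum_ju_j=O(nh^2)$ wires enter the outputs. The total is
$O(n(\lg n/\lg\lg n)^2)$.

\paragraph{Analysis.}
Choose all coefficients independently and uniformly at random. Each
$F(x,y^s)_z$ is a linear form in $x$ over $\GF(2)$. Let $Q$ be a nonempty set
of pairs $(s,z)$, and let $\ell_Q$ be the sum of the corresponding forms.
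Write $Q_s=\{z:(s,z)\in Q\}$, and let $\nu_{s,g}$ be the number of neighbors
of $g$ in $Q_s$. The coefficient of $x_p$ in $\ell_Q$ is
\begin{equation}
\label{eq:coeff}
  \sum_{s}\;\sum_{g\,:\,p\in P(g)}\nu_{s,g}\,\alpha_{s,g,p} \bmod 2 .
\end{equation}
Pick $s$ with $Q_s\neq\emptyset$. By Claim~\ref{claim:top}, we have
$\nu_{s,g}=1$ for all $g$ in a dense subset of some $H_j$. By
Claim~\ref{claim:bottom}, at least $4n$ indices $p$ lie in $P(g)$ for such a
gate $g$. For each of these $p$, the sum~\eqref{eq:coeff} is a uniform bit.
Different indices $p$ involve disjoint sets of coefficients, so these bits are
independent. Hence $\Pr[\ell_Q=0]\le2^{-4n}$.

There are at most $2^{2n}$ rectangles $Y\times J$, and one with $|Y||J|\le n$
has at most $2^n$ subsets. By a union bound, some choice of coefficients makes
$\ell_Q\ne0$ for every nonempty subset $Q$ of every such rectangle. For this
choice, the $|Y||J|$ forms in any such rectangle are linearly independent. The
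table then takes all $2^{|Y||J|}$ possible values, so $F$ is rectangle
independent.
\end{proof}

\section{Conclusion}
\label{sec:concl}
Viewing a circuit as a non-adaptive data structure makes cell sampling
available for wire lower bounds. We used it to raise the explicit depth-3
bound from $\Omega(n\lg n)$ to $\Omega(n(\lg n/\lg\lg n)^2)$, for three basic
multiplication problems.

A bound of $n^{1+\Omega(1)}$ in depth 3 remains open. By
Theorem~\ref{thm:upper}, any further improvement needs more than the fact that
tables have large entropy, since even the largest possible entropy on all
rectangles of area at most $n$ is compatible with our bound. We also leave open
whether Cherukhin's bounds can be improved in depth 2 or in depths above 3.

\begin{thebibliography}{99}

\bibitem{AP94}
N.~Alon and P.~Pudl\'ak.
Superconcentrators of depths 2 and 3; odd levels help (rarely).
\emph{J. Comput. Syst. Sci.}, 48, 1994.

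\bibitem{BL15}
J.~Brody and K.~G. Larsen.
Adapt or die: Polynomial lower bounds for non-adaptive dynamic data structures.
\emph{Theory of Computing}, 11, 2015. arXiv:1208.2846.

\bibitem{Che08a}
D.~Yu. Cherukhin.
Lower bounds for depth-2 and depth-3 Boolean circuits with arbitrary gates.
In \emph{Proc. CSR}, 2008.

\bibitem{Che08b}
D.~Yu. Cherukhin.
Lower bounds for Boolean circuits with finite depth and arbitrary gates.
\emph{Electronic Colloquium on Computational Complexity}, 2008.

\bibitem{DDPW83}
D.~Dolev, C.~Dwork, N.~Pippenger and A.~Wigderson.
Superconcentrators, generalizers and generalized connectors with limited depth.
In \emph{Proc. STOC}, 1983.

\bibitem{Dru12}
A.~Drucker.
Limitations of lower-bound methods for the wire complexity of Boolean operators
with arbitrary gates.
In \emph{Proc. CCC}, 2012. ECCC TR11-125.

\bibitem{GHKPV13}
A.~G\'al, K.~A. Hansen, M.~Kouck\'y, P.~Pudl\'ak and E.~Viola.
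Tight bounds on computing error-correcting codes by bounded-depth circuits with
arbitrary gates.
\emph{IEEE Trans. Inf. Theory}, 59, 2013.

\bibitem{Juk10}
S.~Jukna.
Entropy of operators or why matrix multiplication is hard for depth-two
circuits.
\emph{Theory Comput. Syst.}, 46, 2010. ECCC TR08-019.

\bibitem{Juk12}
S.~Jukna.
\emph{Boolean Function Complexity: Advances and Frontiers}.
Springer, 2012.

\bibitem{JS10}
S.~Jukna and G.~Schnitger.
Circuits with arbitrary gates for random operators.
arXiv preprint, 2010.

\bibitem{Ko25}
Y.~K. Ko.
Lower bounds for linear operators.
arXiv:2509.02730, 2025.

\bibitem{Lar12}
K.~G. Larsen.
The cell probe complexity of dynamic range counting.
In \emph{Proc. STOC}, 2012.

\bibitem{PTW10}
R.~Panigrahy, K.~Talwar and U.~Wieder.
Lower bounds on near neighbor search via metric expansion.
In \emph{Proc. FOCS}, 2010.

\bibitem{Pud94}
P.~Pudl\'ak.
Communication in bounded depth circuits.
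\emph{Combinatorica}, 14, 1994.

\bibitem{RT00}
J.~Radhakrishnan and A.~Ta-Shma.
Bounds for dispersers, extractors, and depth-two superconcentrators.
\emph{SIAM J. Discrete Math.}, 13, 2000.

\bibitem{RS03}
R.~Raz and A.~Shpilka.
Lower bounds for matrix product in bounded depth circuits with arbitrary gates.
\emph{SIAM J. Comput.}, 32, 2003.

\bibitem{Sie04}
A.~Siegel.
On universal classes of extremely random constant-time hash functions.
\emph{SIAM J. Comput.}, 33, 2004.

\bibitem{Tom26}
T.~S. Tomar.
Lower bounds for inner product and Kronecker powers: composite moduli,
threshold gates, and linear circuits of every depth.
arXiv:2612.00720, 2026.

\bibitem{Val77}
L.~G. Valiant.
Graph-theoretic arguments in low-level complexity.
In \emph{Proc. MFCS}, 1977.

\end{thebibliography}

\appendix
\section{Existence Proofs for the Wiring}
\label{sec:graphs}

\begin{proof}[Proof of Claim~\ref{claim:top}]
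Split each $H_j$ into $u_j$ blocks of $\beta^{j+2}$ gates. Every output
chooses one gate from every block, uniformly and independently.

Fix a set $Q$ of $w\ge1$ outputs. Since $w\le n<\beta^{h+1}$, there is a
$j\in\{0,\dots,h\}$ with $\beta^j\le w<\beta^{j+1}$. Reveal, one at a time,
the $wu_j$ choices that the outputs in $Q$ make in $H_j$. Call a choice a
\emph{repeat} if its gate has appeared earlier in this sequence. Whatever the
earlier choices were, the next one is a repeat with probability at most
$w/\beta^{j+2}\le1/\beta$. As $\beta\ge2^8$, the probability of $wu_j/4$ or
more repeats is at most
\[
  2^{wu_j}\beta^{-wu_j/4}\le\beta^{-wu_j/8}=\beta^{-w(h-j+3)} .
\]
The number of sets of size $w$ is at most
$(en/w)^w\le\beta^{w(h-j+2)}$. So the probability that some nonempty $Q$ has
this many repeats is at most $\sum_{w\ge1}\beta^{-w}<1$.

Fix a wiring in which no $Q$ does. A set $Q$ of size $w$ then has more than
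$3wu_j/4$ distinct neighbors in $H_j$, and fewer than $wu_j/4$ of them are
chosen more than once. The number of gates chosen exactly once is thus at
least $wu_j/2\ge\beta^ju_j/2=|H_j|/(2\beta^2)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:bottom}]
Every data bit makes $32\beta^4$ independent uniform draws from $H_j$, and is
connected to the gates drawn. If a dense set $U$ is connected to fewer than
$4n$ data bits, then some set $B$ of $4n$ data bits has no connection to $U$.
For fixed $U$ and $B$, this has probability at most
\[
  \Big(1-\frac1{2\beta^2}\Big)^{4n\cdot32\beta^4}\le e^{-64\beta^2n}.
\]
By~\eqref{eq:gates} there are at most $2^{32\beta^2n}$ choices for $U$, and
there are at most $2^{8n}$ choices for $B$. Since
$2^{32\beta^2n+8n}e^{-64\beta^2n}<1$, a wiring with the required property
exists.
\end{proof}

\end{document}
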